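\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\def\Z{{\mathbb Z}}
\def\A{{\mathcal A}}
\def\la{\langle}
\def\ra{\rangle}
\def\Aut{{\rm Aut}}
\def\Sym{{\rm Sym}}
\def\Cay{{\rm Cay}}
\def\rad{{\rm rad}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\usepackage{hyperref}

\title{Circulants as Cayley digraphs of abelian and nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n$ and every nilpotent group $H$ of order $n$, we find all Cayley digraphs of $H$ that are isomorphic to a given Cayley digraph of $\Z_n$. For abelian $H$ this proves a conjecture of Dobson and Morris, who had identified the groups that occur under an arithmetic condition on $n$. We also determine the groups $H$ for which the problem always reduces to a nilpotent subgroup of the automorphism group, and show that this reduction can fail for two noncyclic abelian groups. One of our examples shows that $\Z_2^3\times\Z_3^3$ is not a DCI-group, which disproves a conjecture of Kov\'acs and Muzychuk.
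\end{abstract}

\maketitle

\section{Introduction}

A digraph can be a Cayley digraph of several nonisomorphic groups, and one would like to read off from a single connection set which groups these are. Most of what is known concerns circulant digraphs, that is, Cayley digraphs of $\Z_n$. Joseph \cite{Joseph} dealt with $n=p^2$. Morris \cite{Morris} treated all odd prime powers, and Kov\'acs and Servatius \cite{KS} found the abelian groups that occur when $n$ is a power of $2$. Maru\v si\v c and Morris \cite{MM} considered normal circulants of square-free order. The most general result for abelian groups is due to Dobson and Morris. With $n_0$ the product of the primes dividing $n$, they reduced the problem to the prime-power case when $\gcd(n_0,\varphi(n_0))=1$ \cite[Corollary 3.11]{DM}, and conjectured that their answer is correct for all $n$ \cite[Conjecture 4.3]{DM}.

We prove this conjecture in Corollary \ref{conjecture}. It follows from Theorem \ref{main}, which lists, for every $n$ and every nilpotent group $H$ of order $n$, all the Cayley digraphs of $H$ that are isomorphic to a given circulant. In particular, whether $H$ occurs can be decided one Sylow subgroup at a time (Corollary \ref{primes}). The abelian groups that occur are those that lie above one explicit group in the dominance order (Corollary \ref{abelian}). For $H=\Z_n$, Theorem \ref{main} is Muzychuk's solution of the isomorphism problem for circulants \cite{Muz04}, which we reprove rather than use.

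The method of \cite{DM} is to find a nilpotent group of automorphisms that contains $\Z_n$ and a conjugate of each regular abelian subgroup. For arbitrary permutation groups containing $\Z_n$, such a subgroup is guaranteed only when $\gcd(n_0,\varphi(n_0))=1$ \cite[Theorem 2.15]{DM}. We show in Theorem \ref{conjugate} that for automorphism groups of digraphs it always exists. Dobson and Morris also proposed their method for nilpotent groups. Theorem \ref{sharp} shows that it works for the pair $\Z_n,H$ exactly when $H$ is a $2$-group or has no dihedral or quaternion section of order $8$. For the remaining groups $H$, Theorem \ref{main} needs an extra ingredient, which we call a twist.

The hypothesis that one of the two groups is cyclic cannot be dropped, even if the two groups are isomorphic. A group $G$ is a DCI-group if $\Cay(G,S)\cong\Cay(G,T)$ only when an automorphism of $G$ maps $S$ to $T$. Kov\'acs and Muzychuk \cite{KM} conjectured that a direct product of DCI-groups of coprime orders is a DCI-group; see also \cite[Conjecture 43]{Dobson} and \cite[Conjecture 1]{Palfy}. This is known in several cases, including $\Z_p^2\times\Z_m$ with $m$ square-free and prime to $p$ \cite{KMPRS}. A reduction to Sylow subgroups was also recently proved for abelian groups of cube-free order, under an imprimitivity hypothesis \cite{WQYG}. Theorem \ref{dci} shows that the conjecture is false.

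Our proof rests on the structure theorem for Schur rings over cyclic groups of Leung and Man \cite{LM} and Evdokimov and Ponomarenko \cite{EP02}. Keys are taken from \cite{Muz04}, and digit maps extend the generalized multipliers of that paper from $\Z_n$ to other groups. We end this section by defining them. Section 2 describes how a regular nilpotent group acts alongside a regular cyclic group, and Section 3 applies this to digraphs.

\begin{defn}
For a subset $S$ of a group $G$, the {\bf Cayley digraph} $\Cay(G,S)$ has vertex set $G$, with an arc from $g$ to $g'$ when $g^{-1}g'\in S$. We say that $\Gamma$ is a Cayley digraph of $G$ if it is isomorphic to some $\Cay(G,S)$, or equivalently if $\Aut(\Gamma)$ has a regular subgroup isomorphic to $G$.
\end{defn}

Permutations act on the left, and we identify $\Z_n$ with its group of translations. If $H$ is nilpotent, then $H_p$ and $H_{p'}$ are its Sylow $p$-subgroup and Hall $p'$-subgroup, and $h_p$, $h_{p'}$ are the components of $h\in H$. A group is {\bf $(D_8,Q_8)$-free} if none of its sections is dihedral or quaternion of order $8$. Abelian groups have this property, as do all groups whose order is not divisible by $8$.

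Write $n=\prod_p p^{a_p}$. For $0\le i\le a_p$, let $c_{p,i}=n/p^i\in\Z_n$ and $C_{p,i}=\la c_{p,i}\ra$. The exponent of $p$ in the order of an element $x$ or a subgroup $U$ of $\Z_n$ is denoted by $\ell_p(x)$ or $\ell_p(U)$.

\begin{defn}
Let $S\subseteq\Z_n$. For $1\le j\le a_p$, let $k_p(j)$ be the largest $k<j$ such that $\{s\in S:\ell_p(s)\ge j\}$ is a union of cosets of $C_{p,k}$, and let $k_p(0)=0$. The functions $k_p$ form the {\bf key} of $S$. We write $x\sim y$ if $x_p-y_p\in C_{p,k_p(\ell_p(x))}$ for every $p$.
\end{defn}

Each $k_p$ is nondecreasing, $\sim$ is an equivalence relation that preserves orders of elements, and $S$ is a union of its classes.

\begin{defn}
Let $H$ be nilpotent of order $n$. A {\bf basis} of $H$ is a family of elements $h_{p,i}$, $1\le i\le a_p$, such that each subgroup $H_{p,i}=\la h_{p,1},\dotsc,h_{p,i}\ra$ has order $p^i$; we put $H_{p,0}=1$. Every $x\in\Z_n$ is uniquely a sum $\sum_{p,i}x_{p,i}c_{p,i}$ with $0\le x_{p,i}<p$. The {\bf digit map} of the basis is
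$$f:\Z_n\to H,\qquad f(x)=\prod_p h_{p,a_p}^{x_{p,a_p}}\dotsm h_{p,2}^{x_{p,2}}h_{p,1}^{x_{p,1}}.$$
The basis is {\bf adapted} to $S$ {\bf at $p$} if for each $1\le j\le a_p$ there is a homomorphism
$$\pi_{p,j}:H_{p,j}\to C_{p,j}/C_{p,k_p(j)}$$
sending $h_{p,i}$ to the coset of $c_{p,i}$ for all $i\le j$. It is {\bf adapted} if this holds at every $p$.
\end{defn}

The digit map is a bijection. It sends a subgroup $U$ to $\prod_pH_{p,\ell_p(U)}$, and cosets of $U$ to left cosets of that group. The homomorphism $\pi_{p,j}$, if it exists, has kernel $H_{p,k_p(j)}$, and it always exists when $k_p(j)=j-1$.

\begin{defn}[\cite{Morris,DM}]
For abelian groups $A$ and $H$ of order $n$, write $A\preceq H$ if each $H_p$ has a chain of subgroups with cyclic factors whose direct product is isomorphic to $A_p$.
\end{defn}

By Lemma \ref{dominance} this is the dominance order on the types of the Sylow subgroups. In \cite{DM} it is also described by merging parts of partitions, but that relation is strictly smaller, since $\Z_{p^2}^2\preceq\Z_{p^3}\times\Z_p$. We use the definition by chains throughout.

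\section{Group Theoretic Results}

Throughout this section $\Z_n\le K\le\Sym(\Z_n)$, and $K_0$ is the stabilizer of $0$. By a {\bf block} we mean a block of $K$ that contains $0$. We use the following standard facts; see \cite[Chapter IV]{Wielandt} and \cite[Sections 2--4]{EP13}. The orbits of $K_0$ are the basic sets of a Schur ring $\A$ over $\Z_n$. The blocks are the $K_0$-invariant subgroups of $\Z_n$, and sums and intersections of blocks are blocks. If $X$ is a basic set, then $\la X\ra$ and $\rad(X)=\{z:X+z=X\}$ are blocks. If $V\le U$ are blocks, then the images of the basic sets contained in $U$ are the basic sets of a Schur ring $\A_{U/V}$ over $U/V$, and the stabilizer of $U$ in $K$ acts on $U/V$ by automorphisms of $\A_{U/V}$.

A Schur ring over a cyclic group has rank $2$ if its basic sets are $\{0\}$ and the complement of $\{0\}$. It is normal if all its automorphisms are affine maps $z\mapsto mz+b$. We call $m$ the multiplier of such a map.

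\begin{thm}[\cite{LM,EP02}; see Theorem 4.1 of \cite{EP13}]\label{structure}
Every Schur ring over a finite cyclic group $Z$ satisfies one of the following.
\begin{enumerate}
\item There are subgroups $0<L\le M<Z$, both unions of basic sets, such that every basic set outside $M$ is a union of cosets of $L$.
\item $Z=Z_0\times\dotsm\times Z_r$ with $r\ge0$, and the basic sets are the products $X_0\times\dotsm\times X_r$, where $X_0$ is a basic set of a normal Schur ring over $Z_0$ and, for $t\ge1$, $X_t$ is a basic set of the Schur ring of rank $2$ over $Z_t$.
\end{enumerate}
\end{thm}

\begin{defn}
Let $V\le U$ be blocks. We call $U/V$ an {\bf affine section} if the stabilizer of $U$ in $K$ acts on it by affine maps, and $1+|U/V|/p$ is not the multiplier of one of these maps for any prime $p$ such that $p^2$ divides $|U/V|$. The section {\bf covers} $(p,i)$ if $\ell_p(V)<i\le\ell_p(U)$.
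\end{defn}

If $U/V$ is affine, then every subgroup between $V$ and $U$ is $K_0$-invariant, and so is a block. Our only use of Theorem \ref{structure} is in the next lemma, which says that blocks and affine sections determine the orbits of $K_0$.

\begin{lem}\label{orbit}
For every $x\in\Z_n$ there is an affine section $U/V$ with $x\in U$ such that the orbit $K_0x$ contains every $y\in x+V$ that lies in exactly the same blocks as $x$.
\end{lem}

\begin{proof}
Let $X=K_0x$, $U=\la X\ra$ and $L=\rad(X)$. The basic set $X/L$ generates $U/L$ and has trivial radical, so $\A_{U/L}$ does not satisfy Theorem \ref{structure}(1). Hence $U/L=Z_0\times\dotsm\times Z_r$ and $X/L=X_0\times\dotsm\times X_r$ as in (2). Here $X_t=Z_t\setminus\{0\}$ for $t\ge1$, while $X_0$ generates $Z_0$ and has trivial radical.

Define the block $V$ by $V/L=Z_1\times\dotsm\times Z_r$, and identify $U/V$ with $Z_0$. Then $\A_{U/V}$ is normal, so the stabilizer of $U$ acts affinely, and $X_0$ is an orbit of its group of multipliers. The elements of $X_0$ thus have equal orders, so each generates $Z_0$. If $p^2$ divided $|Z_0|$ and $1+|Z_0|/p$ were a multiplier, then $X_0$ would be a union of cosets of the subgroup of order $p$. So $U/V$ is affine.

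Now let $y$ be as in the statement. It has the same $Z_0$-coordinate as $x$. For $t\ge1$, the kernel of the projection $U\to Z_t$ is a block that does not contain $x$, so the $Z_t$-coordinate of $y$ is nonzero. Hence $y\in X$.
\end{proof}

In the next three lemmas, $H$ is a regular nilpotent subgroup of $K$. The stabilizer in $H$ of a block $U$ is $H[U]=\{h\in H:h(0)\in U\}$, and it has order $|U|$. Note that an affine map of a cyclic group acts coordinatewise on the product of its Sylow subgroups.

\begin{lem}\label{translations}
Let $U/V$ be an affine section. Then $H[U]_p$ acts trivially on the $q$-coordinate of $U/V$ for $q\ne p$, and its multipliers have order at most $2$. If $p$ is odd or $H$ is $(D_8,Q_8)$-free, then $H[U]_p$ acts on $U/V$ by translations.
\end{lem}

\begin{proof}
On the $q$-coordinate $H[U]$ is transitive of $q$-power degree, so its normal $p$-subgroup $H[U]_p$ acts trivially. Let $e=\ell_p(U)-\ell_p(V)$. The multipliers of $H[U]_p$ can now be regarded as a $p$-subgroup $M$ of $\Z_{p^e}^*$, and if $e\ge2$ then $1+p^{e-1}\notin M$. For odd $p$ this forces $M=1$. If $p=2$ and $M\ne1$, it forces $e\ge3$ and $M=\{1,m\}$ with $m\equiv-1\pmod{2^{e-1}}$.

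In the last case $H[U]_2$ induces a transitive group on $\Z_{2^e}$ in which the translations have index $2$. This group therefore contains a translation $t$ of order $4$, as well as a map $g(z)=mz+b$. Then $g$ inverts $t$, and $g^2$ is the translation by $(m+1)b$, so $g^2\in\la t^2\ra$. Thus $\la t,g\ra$ is $D_8$ or $Q_8$.
\end{proof}

\begin{lem}\label{basis}
The group $H$ has a basis such that
\begin{enumerate}
\item $H[U]=\prod_pH_{p,\ell_p(U)}$ for every block $U$; and
\item $h_{p,i}(0)\equiv c_{p,i}\pmod V$ whenever $U/V$ is affine and $i\le\ell_p(U)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U$ and $U'$ be blocks with $\ell_p(U)\le\ell_p(U')$. Then $\ell_p(U\cap U')=\ell_p(U)$, so $H[U]_p=H[U\cap U']_p\le H[U']_p$. The subgroups $H[U]_p$ thus form a chain, which we refine to a chain $H_{p,0}<\dotsb<H_{p,a_p}$ with $|H_{p,i}|=p^i$. Any choice of $h_{p,i}\in H_{p,i}\setminus H_{p,i-1}$ gives a basis satisfying (1), and satisfying (2) for $i\le\ell_p(V)$. If no affine section covers $(p,i)$, make any such choice.

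Otherwise let $g\in H$ be the element with $g(0)=c_{p,i}$, and put $h_{p,i}=g_p$. Let $U/V$ be any affine section that covers $(p,i)$. Then $g\in H[U]$. By Lemma \ref{translations}, $g_p$ moves only the $p$-coordinate of $U/V$ and $g_{p'}$ fixes it, so $g_p(0)\equiv c_{p,i}\pmod V$. In particular $g_p$ stabilizes the block $V+C_{p,i}$ but not the block $V+C_{p,i-1}$, so $g_p\in H_{p,i}\setminus H_{p,i-1}$.
\end{proof}

The next lemma is needed only when $H$ is not $(D_8,Q_8)$-free.

\begin{lem}\label{multiplier}
Take a basis of $H$ as in Lemma \ref{basis}, and fix $1\le i\le a_2$. There is a basis $(b_{p,j})$ of $\Z_n$ whose digit map $\mu$ has the following properties.
\begin{enumerate}
\item On every affine section $U/V$ the map $\mu$ induces multiplication by a unit. If $\ell_2(U)\ge i$, this unit is the multiplier of $h_{2,i}$.
\item $\mu(x)\in K_0x$ for every $x\in\Z_n$.
\item If $p$ is odd and $b_{p,j}\ne c_{p,j}$, then $x+C_{p,j}\subseteq K_0x$ whenever $\ell_2(x)\ge i$.
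\end{enumerate}
\end{lem}

\begin{proof}
Put $h=h_{2,i}$. Choose an odd power $g\in K_0$ of the permutation $x\mapsto h(x)-h(0)$ such that the order of $g$ is a power of $2$. On every affine section $U/V$, the map $g$ is multiplication by a unit. If $\ell_2(U)\ge i$, then $h\in H[U]$, and by Lemma \ref{translations} this unit is the multiplier of $h$.

Put $b_{p,j}=c_{p,j}$ if $g(c_{p,j})\equiv c_{p,j}\pmod V$ for every affine section $U/V$ that covers $(p,j)$, and put $b_{p,j}=g(c_{p,j})_p$ otherwise. In either case, if $U/V$ covers $(p,j)$ and $g$ has multiplier $m$ on it, then $b_{p,j}\equiv mc_{p,j}\pmod V$. So $b_{p,j}$ always has order $p^j$, these elements form a basis, and the congruence also holds for $j\le\ell_p(V)$. Therefore $\mu(x)\equiv mx\equiv g(x)\pmod V$ for all $x\in U$, which gives (1). As $g$ and $\mu$ preserve every block, (2) follows from Lemma \ref{orbit} with $y=g^{-1}\mu(x)$.

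Let $p$ be odd and $b_{p,j}\ne c_{p,j}$. On some affine section $U'/V'$ that covers $(p,j)$, the multiplier $m$ of $g$ is nontrivial on the $p$-coordinate. Since $m$ has $2$-power order, $m\not\equiv1\pmod p$, and so
\begin{equation}\label{moved}
g(c_{p,j})_p-c_{p,j}\notin C_{p,j-1}.
\end{equation}
We claim that every block $B$ containing $c_{2,i}$ contains $c_{p,j}$. If not, the block $B_1=B+V'+C_{p,j-1}$ has $\ell_p(B_1)=j-1$ and has index $p$ in the block $B_2=B+V'+C_{p,j}$. Then $H[B_1]$ is normal in $H[B_2]$ and contains $h$. So $h$, and hence $g$, fixes every coset of $B_1$ in $B_2$. This contradicts \eqref{moved}, and proves the claim.

Now let $\ell_2(x)\ge i$ and $c\in C_{p,j}$, and take $U/V$ for $x$ as in Lemma \ref{orbit}. The claim applied to the block $V+C_{2,i}$ gives $c\in V$. A block containing either $x$ or $x+c$ contains $c_{2,i}$, hence contains $c$, hence contains both. So $x+c\in K_0x$.
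\end{proof}

Our last lemma on groups is classical, and we include a proof for completeness. A partition $\lambda=(\lambda_1\ge\lambda_2\ge\dotsb)$ {\bf dominates} a sequence of positive integers with the same sum if, for each $r$, the sum of any $r$ terms of the sequence is at most $\lambda_1+\dotsb+\lambda_r$.

\begin{lem}\label{dominance}
An abelian $p$-group $P$ of type $\lambda$ has a chain $1=P_0<\dotsb<P_m=P$ with each $P_t/P_{t-1}$ cyclic of order $p^{b_t}$ if and only if $\lambda$ dominates $(b_1,\dotsc,b_m)$.
\end{lem}

\begin{proof}
Given such a chain, counting elements of order dividing $p^j$ shows that $\sum_t\min(\lambda_t,j)\le\sum_t\min(b_t,j)$ for all $j$. This is the dominance condition written in terms of conjugate partitions.

Conversely, pad $\lambda$ with zeros and choose $t$ with $\lambda_t\ge b_1>\lambda_{t+1}$. In the direct factor $\Z_{p^{\lambda_t}}\times\Z_{p^{\lambda_{t+1}}}$, the element $(p^{\lambda_t-b_1},1)$ generates a subgroup $P_1$ of order $p^{b_1}$ with cyclic quotient. So the type of $P/P_1$ arises from $\lambda$ by replacing $\lambda_t,\lambda_{t+1}$ with $\lambda_t+\lambda_{t+1}-b_1$. Its $r$th partial sum is $\lambda_1+\dotsb+\lambda_r$ for $r<t$, and $\lambda_1+\dotsb+\lambda_{r+1}-b_1$ for $r\ge t$. It therefore dominates $(b_2,\dotsc,b_m)$, and we finish by induction.
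\end{proof}

\section{Graph Theoretic Results}

Fix $S\subseteq\Z_n$, with key $(k_p)$, and put $\Gamma=\Cay(\Z_n,S)$. Adapted will mean adapted to $S$, and $H$ will be a nilpotent group of order $n$.

\begin{lem}\label{digit}
Let $f$ be the digit map of a basis of $H$, and let $Z$ be a Hall subgroup of $\Z_n$ such that the basis is adapted at every prime dividing $|Z|$. For $x,y\in Z$ we have $f(x)^{-1}f(y)=f(d)$ with $d\in Z$ and $d\sim y-x$. In particular, if the basis is adapted, then $f$ is an isomorphism from $\Gamma$ to $\Cay(H,f(S))$.
\end{lem}

\begin{proof}
We may work one prime at a time, so let $x\ne y$ be $p$-elements and $j=\ell_p(y-x)$. The digits of $x$ and $y$ above position $j$ agree, and cancel from both $y-x$ and $f(x)^{-1}f(y)$. So we may assume $x,y\in C_{p,j}$, and then $d\in C_{p,j}$. On $C_{p,j}$ the map $\pi_{p,j}f$ is reduction modulo $C_{p,k_p(j)}$. Applying $\pi_{p,j}$ to $f(x)^{-1}f(y)=f(d)$ gives $d\sim y-x$.
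\end{proof}

The digit maps of the adapted bases of $\Z_n$ itself are Muzychuk's {\bf generalized multipliers}. Such a map $\mu$ acts coordinatewise on the Sylow subgroups and preserves every subgroup. On $C_{p,j}/C_{p,k_p(j)}$ it induces an automorphism, namely the inverse of the one induced by $\pi_{p,j}$. If $\mu(S)=S$, then $\mu\in\Aut(\Gamma)$ by Lemma \ref{digit}.

Let $R$ be the largest subgroup of $\Z_n$ of odd order, and put $a=a_2$. For $1\le j\le a$, let $R_j$ be the largest subgroup of $R$ such that $\{s\in S:\ell_2(s)\ge j\}$ is a union of cosets of $R_j$. Then $R_1\le\dotsb\le R_a$.

\begin{defn}\label{frame}
A {\bf frame} of $H$ consists of a basis that is adapted at every odd prime, together with generalized multipliers $\mu_1,\dotsc,\mu_a$ (the {\bf twist}) such that:
\begin{enumerate}
\item[(F1)] $\mu_i(S)=S$, and $\mu_i(r)\equiv r\pmod{R_i}$ for all $r\in R$; and
\item[(F2)] for each $j\le a$ there is an action of $H_{2,j}$ on $C_{2,j}/C_{2,k_2(j)}$ in which $h_{2,i}$ acts as the map $\gamma_i(x)=\mu_i(x)+c_{2,i}$, for all $i\le j$.
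\end{enumerate}
For $e\in\{0,1\}^a$, put $\gamma^e=\gamma_a^{e_a}\dotsm\gamma_1^{e_1}$ and $h^e=h_{2,a}^{e_a}\dotsm h_{2,1}^{e_1}$. With $f$ the digit map of the basis, the {\bf frame map} $F:\Z_n\to H$ is given by
$$F(\gamma^e(r))=h^ef(r)\qquad(e\in\{0,1\}^a,\ r\in R).$$
\end{defn}

Since $\gamma_i$ maps $C_{2,i-1}+R$ onto its other coset in $C_{2,i}+R$, every element of $\Z_n$ is uniquely of the form $\gamma^e(r)$, and $F$ is a bijection. If $e\ne0$, then $\ell_2(\gamma^e(r))$ is the largest $i$ with $e_i=1$. Also, $\gamma_i$ preserves a subgroup $U$ when $i\le\ell_2(U)$. So $\gamma^e(r)\in U$ if and only if $r\in U$ and $e_i=0$ for all $i>\ell_2(U)$, and therefore
\begin{equation}\label{subgroups}
F(U)=\prod_pH_{p,\ell_p(U)}.
\end{equation}
A frame in which every $\mu_i$ is the identity is just an adapted basis, and then $F=f$.

\begin{lem}\label{frameiso}
A frame map $F$ is an isomorphism from $\Gamma$ to $\Cay(H,F(S))$.
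\end{lem}

\begin{proof}
Let $x=\gamma^e(r)$, $y=\gamma^{e'}(r')$ and $F(x)^{-1}F(y)=F(z)$. We must show that $z\in S$ if and only if $y-x\in S$. By Lemma \ref{digit}, $f(r)^{-1}f(r')=f(d)$ with $d\in R$ and $d\sim r'-r$. Each $\gamma_i$ is an automorphism of $\Gamma$. So if $e=e'$, then $z=d$ and we are done.

Otherwise let $j$ be the largest index with $e_j\ne e'_j$. Cancelling common factors on the left, we may assume that $e_i=e_i'=0$ for $i>j$. Then $z=\gamma^{e''}(d)$, where $h^{e''}=(h^e)^{-1}h^{e'}$, and $\ell_2(z)=\ell_2(y-x)=j$. Put $\mu=\mu_j^{e_j}\dotsm\mu_1^{e_1}$. In the action given by (F2), the elements $h^e,h^{e'},h^{e''}$ send $0$ to the cosets of $x_2,y_2,z_2$, and $h^e$ is an affine map whose linear part is induced by $\mu$. Hence
$$y_2\equiv\mu(z_2)+x_2\pmod{C_{2,k_2(j)}}.$$
By (F1), the odd components of $x$, $y$ and $\mu(z)$ are congruent modulo $R_j$ to $r$, $r'$ and $d$. Thus, modulo $C_{2,k_2(j)}+R_j$,
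$$\mu(z)\equiv(y-x)_2+d\qquad\text{and}\qquad y-x\equiv(y-x)_2+(r'-r).$$
The right-hand sides are related by $\sim$, and $\{s\in S:\ell_2(s)\ge j\}$ is a union of cosets of $C_{2,k_2(j)}+R_j$. So $y-x\in S$ if and only if $\mu(z)\in S$, that is, if and only if $z\in S$.
\end{proof}

We now apply Section 2 with $K=\Aut(\Gamma)$. Note that $S$ is a union of orbits of $K_0$.

\begin{lem}\label{key}
If $k_p(j)\le j-2$, then there is an affine section $U/V$ with $\ell_p(V)\le k_p(j)$ and $\ell_p(U)\ge j$.
\end{lem}

\begin{proof}
By the definition of the key, there are $s\in S$ with $\ell_p(s)\ge j$ and $c\in C_{p,k_p(j)+1}$ with $s+c\notin S$. As $\ell_p(c)<j$, the elements $s$ and $s+c$ have the same order, so they lie in the same blocks. The section that Lemma \ref{orbit} gives for $s$ therefore has $s\in U$ and $c\notin V$.
\end{proof}

\begin{thm}\label{main}
Let $n$ be any positive integer, $H$ a nilpotent group of order $n$, $S\subseteq\Z_n$ and $T\subseteq H$. Then $\Cay(\Z_n,S)\cong\Cay(H,T)$ if and only if $T=F(S)$ for the frame map $F$ of some frame of $H$. If $H$ is $(D_8,Q_8)$-free, this holds if and only if $T=f(S)$ for the digit map $f$ of some basis of $H$ adapted to $S$.
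\end{thm}

\begin{proof}
The conditions are sufficient by Lemmas \ref{digit} and \ref{frameiso}. Conversely, take an isomorphism $\Cay(H,T)\to\Gamma$ that sends $1$ to $0$. It identifies $H$, acting on itself by left multiplication, with a regular subgroup of $K=\Aut(\Gamma)$, in such a way that $T=\{h\in H:h(0)\in S\}$. Choose a basis of $H$ as in Lemma \ref{basis}. If $H$ is $(D_8,Q_8)$-free, let every $\mu_i$ be the identity. Otherwise let $\mu_i$ be the map given by Lemma \ref{multiplier}. Put $\gamma_i(x)=\mu_i(x)+c_{2,i}$. By Lemmas \ref{translations}, \ref{basis} and \ref{multiplier}(1), the following hold on every affine section $U/V$:
\begin{enumerate}
\item[(a)] if $p$ is odd and $i\le\ell_p(U)$, then $h_{p,i}$ acts as translation by $c_{p,i}$;
\item[(b)] each $\mu_i$ acts as multiplication by a unit;
\item[(c)] if $i\le\ell_2(U)$, then $h_{2,i}$ acts as $\gamma_i$.
\end{enumerate}

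We check that we have a frame. The existence of $\pi_{p,j}$, and for $p=2$ of the action in (F2), is automatic when $k_p(j)=j-1$. When $k_p(j)\le j-2$, take $U/V$ as in Lemma \ref{key} and identify $C_{p,j}/C_{p,k_p(j)}$ with $(V+C_{p,j})/(V+C_{p,k_p(j)})$. Then (a) provides $\pi_{p,j}$ for the basis of $H$ when $p$ is odd, the inverse of the unit in (b) provides $\pi_{p,j}$ for the basis that defines $\mu_i$, and (c) provides the action in (F2). As for (F1), it is trivial when $\mu_i$ is the identity. Otherwise $\mu_i(S)=S$ by Lemma \ref{multiplier}(2), and by Lemma \ref{multiplier}(3) we have $b_{p,j}-c_{p,j}\in R_i$ for all odd $p$ and all $j$, so $\mu_i(r)\equiv r\pmod{R_i}$ for $r\in R$.

Let $F$ be the frame map, and $x=\gamma^e(r)\in\Z_n$. By \eqref{subgroups} and Lemma \ref{basis}(1), $F(U)=H[U]$ for every block $U$, so $F(x)(0)$ lies in exactly the same blocks as $x$. If $U/V$ is affine and $x\in U$, then (a) and (c) give
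$$F(x)(0)=h^ef(r)(0)\equiv\gamma^e(r)=x\pmod V.$$
By Lemma \ref{orbit}, $F(x)(0)\in K_0x$. Hence $F(x)\in T$ if and only if $x\in S$.
\end{proof}

\begin{cor}\label{primes}
The circulant $\Gamma$ is a Cayley digraph of the nilpotent group $H$ if and only if it is a Cayley digraph of $H_p\times\Z_{n/p^{a_p}}$ for every prime $p$ dividing $n$. If $H_p$ is $(D_8,Q_8)$-free, then the condition at $p$ holds if and only if there are subgroups $1=P_0<\dotsb<P_{a_p}=H_p$ such that, for every $j$, $P_{k_p(j)}$ is normal in $P_j$ with cyclic quotient.
\end{cor}

\begin{proof}
The definition of a frame places a separate condition on each Sylow subgroup, and a cyclic Sylow subgroup always satisfies its condition. This proves the first statement. If a basis is adapted at $p$, then the subgroups $P_j=H_{p,j}$ have the stated property. Conversely, given the $P_j$, choose $h_{p,j}\in P_j\setminus P_{j-1}$ for $j=a_p,\dotsc,1$ in turn, taking $h_{p,j-1}=h_{p,j}^p$ whenever $k_p(j)\le j-2$. Then $h_{p,j}$ generates $P_j/P_{k_p(j)}$. As $k_p$ is nondecreasing, $h_{p,i}=h_{p,j}^{p^{j-i}}$ for $k_p(j)<i\le j$. So $\pi_{p,j}$ exists.
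\end{proof}

Let $W_p$ be the group of permutations $w$ of $C_{p,a_p}$ such that $w(y)-w(x)\sim y-x$ for all $x,y$. Since $k_p(j)<j$, it lies in the iterated wreath product $\Z_p\wr\dotsb\wr\Z_p$, and so is a $p$-group. Thus $W=\prod_pW_p$, acting coordinatewise, is nilpotent, and $\Z_n\le W\le\Aut(\Gamma)$. The next result shows in particular that, in the language of \cite{DM}, $W$ mimics by conjugation every regular abelian subgroup of $\Aut(\Gamma)$.

\begin{thm}\label{conjugate}
Every regular nilpotent $(D_8,Q_8)$-free subgroup $H$ of $\Aut(\Gamma)$ is conjugate in $\Aut(\Gamma)$ to a subgroup of $W$.
\end{thm}

\begin{proof}
Let $T=\{h\in H:h(0)\in S\}$, so that $h\mapsto h(0)$ is an isomorphism $\Cay(H,T)\to\Gamma$. By Theorem \ref{main}, $T=f(S)$ for the digit map $f$ of an adapted basis. So $\delta(x)=f(x)(0)$ defines an automorphism of $\Gamma$. For $h\in H$, the permutation $w=\delta^{-1}h\delta$ is $x\mapsto f^{-1}(hf(x))$. It acts coordinatewise, and $f(w(x))^{-1}f(w(y))=f(x)^{-1}f(y)$. By Lemma \ref{digit}, $w(y)-w(x)\sim y-x$, so $w\in W$.
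\end{proof}

For abelian groups the answer takes a simpler form. Let $0=j_0<j_1<\dotsb<j_m=a_p$ be the integers $j$ for which $\{s\in S:\ell_p(s)>j\}$ is a union of cosets of $C_{p,j}$. Thus $j<a_p$ is among them exactly when $k_p(j+1)=j$. Put $b_t=j_t-j_{t-1}$, and let $A(S)$ be the abelian group of order $n$ with $A(S)_p=\Z_{p^{b_1}}\times\dotsm\times\Z_{p^{b_m}}$ for each $p$.

\begin{cor}\label{abelian}
The circulant $\Cay(\Z_n,S)$ is a Cayley digraph of an abelian group $H$ of order $n$ if and only if $A(S)\preceq H$.
\end{cor}

\begin{proof}
Suppose that $H$ has an adapted basis, and put $P_t=H_{p,j_t}$. If $j_{t-1}+1<j\le j_t$, then $k_p(j)\le j-2$, so the $p$th power of any element of $H_{p,j}\setminus H_{p,j-1}$ lies in $H_{p,j-1}\setminus H_{p,j-2}$. Hence $P_t/P_{t-1}$ is cyclic of order $p^{b_t}$, and $A(S)\preceq H$.

Conversely, if $A(S)\preceq H$, then by Lemma \ref{dominance} $H_p$ has a chain with cyclic factors of orders $p^{b_1},\dotsc,p^{b_m}$, in this order. Refine it to a maximal chain. Since $k_p(j)\ge j_{t-1}$ for $j>j_{t-1}$, Corollary \ref{primes} applies.
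\end{proof}

We can now prove the conjecture of Dobson and Morris in its original form. The wreath product $\Gamma_1\wr\Gamma_2$ of digraphs is obtained by replacing each vertex of $\Gamma_1$ with a copy of $\Gamma_2$, and each arc with all arcs from the first of the corresponding copies to the second. A digraph $\Delta$ is of {\bf product type} $(\Delta_p)$ if its vertex set can be identified with $\prod_pV(\Delta_p)$ so that $\prod_p\Aut(\Delta_p)\le\Aut(\Delta)$.

\begin{cor}\label{conjecture}
Let $n$ be any positive integer, let $G$ and $H$ be abelian groups of order $n$, and let $\Delta=\Cay(G,T)$. The following are equivalent.
\begin{enumerate}
\item $\Delta$ is a Cayley digraph of both $\Z_n$ and $H$.
\item Each $G_p$ has a chain $1=P_0<\dotsb<P_m=G_p$ with cyclic factors such that $\prod_tP_t/P_{t-1}\preceq H_p$ and, for every $t$, the set $T\setminus P_tG_{p'}$ is a union of cosets of $P_t$.
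\item $\Delta$ is of product type $(\Delta_p)$, where each $\Delta_p$ is a wreath product of Cayley digraphs of cyclic $p$-groups whose direct product is $\preceq H_p$.
\end{enumerate}
When they hold, $\Delta$ is a Cayley digraph of every abelian group $H'\succeq H$. Moreover, there is a least abelian group of which $\Delta$ is a Cayley digraph, and $m$ can be taken to be the rank of its Sylow $p$-subgroup.
\end{cor}

\begin{proof}
$(1)\Rightarrow(2)$: Let $\Delta\cong\Cay(\Z_n,S)$. By Theorem \ref{main}, $T=f(S)$ for an adapted basis of $G$. Put $P_t=G_{p,j_t}$. By Corollary \ref{abelian} and its proof, the factors are cyclic and their product is $A(S)_p\preceq H_p$. The map $f$ takes $\{x:\ell_p(x)\le j_t\}$ to $P_tG_{p'}$, and cosets of $C_{p,j_t}$ to cosets of $P_t$. This gives (2), and the last two assertions follow from Corollary \ref{abelian}.

$(2)\Rightarrow(3)$: Let $|P_t/P_{t-1}|=p^{b_t}$. Consider the permutations $w$ of $G_p$ such that $w(x)^{-1}w(y)\in x^{-1}yP_{t-1}$ whenever $x^{-1}y\in P_t$. They form a copy of $\Z_{p^{b_m}}\wr\dotsb\wr\Z_{p^{b_1}}$, and by (2) they are automorphisms of $\Delta$ when they act on the $G_p$-coordinate. By \cite[Lemma 3.1]{DM}, this group is the full automorphism group of a wreath product $\Delta_p$ of circulant digraphs of orders $p^{b_m},\dotsc,p^{b_1}$.

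$(3)\Rightarrow(1)$: The group $\Aut(\Delta_p)$ contains a wreath product $\Z_{p^{b_m}}\wr\dotsb\wr\Z_{p^{b_1}}$ with $\prod_t\Z_{p^{b_t}}\preceq H_p$. By the description just given, this contains a regular copy of every abelian group that has a chain with cyclic factors of orders $p^{b_1},\dotsc,p^{b_m}$. By Lemma \ref{dominance}, these groups include $\Z_{p^{a_p}}$ and $H_p$. Now take the product over all $p$.
\end{proof}

The rest of this section shows that the hypotheses of Theorem \ref{conjugate} are needed. We use the following observation. Let $A$ be abelian, and suppose that $A\le N\le\Aut(\Cay(A,S))$ with $N$ nilpotent. The normal subgroups $N_2$ and $N_{2'}$ have the same orbits as $A_2$ and $A_{2'}$, and they commute. So each acts only on its own coordinate of $A_2\times A_{2'}$. In particular, $N_2$ preserves $\Cay(A_2,D)$ for every {\bf slice} $D=\{x:(x,y)\in S\}$, $y\in A_{2'}$.

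\begin{thm}\label{sharp}
For a nilpotent group $H$ of order $n$, the following are equivalent.
\begin{enumerate}
\item For every $S\subseteq\Z_n$, each regular subgroup of $\Aut(\Cay(\Z_n,S))$ isomorphic to $H$ has a conjugate that, together with $\Z_n$, generates a nilpotent group.
\item $H$ is a $2$-group or is $(D_8,Q_8)$-free.
\end{enumerate}
\end{thm}

\begin{proof}
Sylow's theorem and Theorem \ref{conjugate} show that (2) implies (1). For the converse, we first treat $H=D_8\times\Z_q$ and $H=Q_8\times\Z_q$, where $q$ is an odd prime. Put $m=7$ or $m=3$ respectively, and
$$\Gamma_0=\Cay(\Z_8\times\Z_q,S_0),\qquad S_0=\{\pm(2,1)\}\cup(\{1,m\}\times\Z_q).$$
The maps
$$\sigma(x,y)=(x+2,y),\qquad\tau(x,y)=(mx+1,-y),\qquad\rho(x,y)=(x,y+(-1)^x)$$
are automorphisms of $\Gamma_0$. Here $\rho$ commutes with $\sigma$ and $\tau$, while $\tau$ inverts $\sigma$ and $\tau^2=\sigma^{(m+1)/2}$. So they generate a regular group isomorphic to $H$.

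Let $N\le\Aut(\Gamma_0)$ be nilpotent and contain the translations. Then $N_{2'}=\Z_q$, and $N_2$ preserves $\Cay(\Z_8,\{1,m\})$ and $\Cay(\Z_8,\{2\})$. An element of $N_2$ that fixes $0$ therefore fixes the even residues and translates the odd ones by some $t$ with $\{1,m\}+t=\{1,m\}$. This forces $t=0$. So $N$ is the cyclic group of translations, and (1) fails.

In general, if (2) fails, then $H$ has a section $H_1/H_0$ isomorphic to one of these two groups. Write $\Gamma_0\cong\Cay(H_1/H_0,T_0)$, and let $T$ be the preimage of $T_0$ in $H_1$. Let $S$ be the preimage of $S_0$ in the subgroup $U\le\Z_n$ of order $|H_1|$, under a surjection $U\to\Z_8\times\Z_q$ with kernel $V$. Then $\Cay(H,T)\cong\Cay(\Z_n,S)$, as both consist of $|H:H_1|$ disjoint copies of $\Gamma_0\wr\bar K_{|H_0|}$. Now $\Gamma_0$ is connected and no nonzero translation fixes $S_0$. So the cosets of $U$ are the components, and the cosets of $V$ are the classes of vertices with equal out-neighbourhoods. A nilpotent group containing $\Z_n$ and a conjugate of $H$ would thus induce on $U/V$ a nilpotent subgroup of $\Aut(\Gamma_0)$ that contains the translations and a copy of $H_1/H_0$. We have seen that there is no such subgroup.
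\end{proof}

When neither group is cyclic, the reduction can fail for abelian groups, even if we ask only for a subgroup of the right isomorphism type.

\begin{eg}\label{fortyeight}
In $\Z_4^2$, let $D_0=\{(\pm1,0),(0,\pm1)\}$, $D_+=\{\pm(1,1)\}$ and $D_-=\{\pm(1,-1)\}$. Let $A=\Z_4^2\times\Z_3$ and
$$\Delta=\Cay\bigl(A,\ (D_0\times\Z_3)\cup(D_+\times\{1\})\cup(D_-\times\{-1\})\bigr).$$
Then $\Delta$ is a Cayley digraph of $\Z_2^4\times\Z_3$, but no nilpotent subgroup of $\Aut(\Delta)$ that contains $A$ has a subgroup isomorphic to $\Z_2^4\times\Z_3$.
\end{eg}

\begin{proof}
Consider the translations by $(2,0,0)$ and $(0,2,0)$, and the maps that send $(x_1,x_2,y)$ to
$$(1-x_1,x_2,-y),\qquad(x_1,1-x_2,-y),\qquad(x_1,x_2,y+(-1)^{x_1+x_2}).$$
These are commuting automorphisms of $\Delta$, and they generate a regular $\Z_2^4\times\Z_3$.

If $A\le N\le\Aut(\Delta)$ with $N$ nilpotent, then $N_2$ preserves $\Cay(\Z_4^2,D)$ for $D=D_0,D_+,D_-$. The first of these is the $4$-cube, so an element of $N_2$ that fixes $0$ is determined by its action on $D_0$. The sets $D_+$ and $D_-$ define two different splittings of $D_0$ into pairs, by taking common neighbours, and both must be preserved. Hence $N_2\le\Z_4^2\rtimes\la-1,\kappa\ra$, where $\kappa$ swaps the coordinates. An elementary abelian subgroup of order $16$ would contain $2\Z_4^2$ and an element with linear part $\kappa$. But $\kappa$ does not centralize $2\Z_4^2$.
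\end{proof}

Finally, the reduction can fail for two copies of the same group. The use of a polynomial map below is in the spirit of Muzychuk's examples for elementary abelian groups \cite{Muz03}.

\begin{thm}\label{dci}
Let $q_1,q_2,q_3$ be odd primes, not necessarily distinct, and let $Y=\Z_{q_1}\times\Z_{q_2}\times\Z_{q_3}$. There are isomorphic Cayley digraphs of $G=\Z_2^3\times Y$ such that no isomorphism between them lies in $\Sym(\Z_2^3)\times\Sym(Y)$. In particular, $G$ is not a DCI-group.
\end{thm}

\begin{proof}
Write the elements of $G$ as $(u,w,y)$ with $u\in\Z_2^2$, $w\in\Z_2$ and $y\in Y$. Let $d_1=(1,0)$, $d_2=(0,1)$ and $d_3=(1,1)$. Let $E$ be the set of all $(0,0,y)$ such that $y\in\{\pm1\}^3$ has an even number of entries $-1$. For $t=1,2,3$ put
$$S_t^\pm=\{(d_t,w,y):y_t=\pm(-1)^w\},$$
and let $S=E\cup S_1^+\cup S_2^+\cup S_3^+$ and $T=E\cup S_1^+\cup S_2^+\cup S_3^-$. Define
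$$\theta(u,w,y)=\bigl(u,\ w+u_1u_2,\ ((-1)^{u_2}y_1,(-1)^{u_1}y_2,(-1)^{u_1+u_2}y_3)\bigr).$$
Consider two vertices with first coordinates $u$ and $u+d$, and difference $(d,w,y)$. If $d=0$, then applying $\theta$ keeps $w$ and changes an even number of signs in $y$. If $d=d_1$, it adds $u_2$ to $w$ and multiplies $y_1$ by $(-1)^{u_2}$, and the case $d=d_2$ is symmetric. If $d=d_3$, it adds $u_1+u_2+1$ to $w$ and multiplies $y_3$ by $(-1)^{u_1+u_2}$. So $\theta$ is an isomorphism from $\Cay(G,S)$ to $\Cay(G,T)$.

Suppose that $\alpha\times\beta\in\Sym(\Z_2^3)\times\Sym(Y)$ is also an isomorphism. Let $v_1=0$, $v_2=(d_1,0)$, $v_3=(d_3,0)$ and $v_4=v_1$ in $\Z_2^3$, and let $z=(1,1,1)\in Y$. In $\Cay(G,S)$ there is an arc from $(v_1,0)$ to $(v_1,z)$, and an arc from $(v_t,0)$ to $(v_{t+1},z)$ for $t=1,2,3$. Put $y=\beta(z)-\beta(0)$ and $x_t=\alpha(v_{t+1})-\alpha(v_t)$. Then $(0,0,y)\in E$, the $x_t$ are nonzero with sum $0$, and $(x_t,y)\in T$. So the $x_t$ have nonzero first coordinates, and in some order they are $(d_1,w_1),(d_2,w_2),(d_3,w_3)$ with $w_1+w_2+w_3=0$. But then $y=((-1)^{w_1},(-1)^{w_2},-(-1)^{w_3})$ has an odd number of entries $-1$, a contradiction.
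\end{proof}

The groups $\Z_2^3$ and $\Z_3^3$ are DCI-groups (see \cite{FK}), as is $\Z_{105}$ \cite{Muz95}. So both $\Z_2^3\times\Z_3^3$ and $\Z_2^3\times\Z_{105}$ are counterexamples to the conjecture of Kov\'acs and Muzychuk.

\section{Future Work}

Our results do not cover groups that are not nilpotent. Lemma \ref{orbit} holds for every overgroup of $\Z_n$, but the construction of a basis relies on the decomposition of $H$ into its Sylow subgroups.

\begin{prob}
Given $S\subseteq\Z_n$, describe all groups of which $\Cay(\Z_n,S)$ is a Cayley digraph.
\end{prob}

Example \ref{fortyeight} and Theorem \ref{dci} show that $\Z_n$ cannot be replaced by an arbitrary abelian group in Theorem \ref{conjugate}. Both use a noncyclic Sylow subgroup of order at least $8$. Together with the results of \cite{KMPRS,WQYG}, this suggests the following question.

\begin{prob}
Let $A$ be an abelian group in which every Sylow subgroup is cyclic or has order the square of a prime. Does every regular abelian subgroup of $\Aut(\Cay(A,S))$ have a conjugate that generates a nilpotent group together with $A$?
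\end{prob}

The construction in Theorem \ref{dci} depends on the prime $2$, and leaves one natural case of the conjecture open.

\begin{prob}
Is the direct product of two DCI-groups of coprime odd orders a DCI-group?
\end{prob}

\begin{thebibliography}{99}

\bibitem{Dobson}
T.~Dobson, \emph{On the isomorphism problem for Cayley graphs of abelian groups whose Sylow subgroups are elementary abelian or cyclic}, Electron. J. Combin. \textbf{25} (2018), no.~2, \#P2.49.

\bibitem{DM}
T.~Dobson and J.~Morris, \emph{Cayley graphs of more than one abelian group}, arXiv:1505.05771.

\bibitem{EP02}
S.~Evdokimov and I.~Ponomarenko, \emph{Characterization of cyclotomic schemes and normal Schur rings over a cyclic group}, Algebra i Analiz \textbf{14} (2002), no.~2, 11--55.

\bibitem{EP13}
\bysame, \emph{Schurity of S-rings over a cyclic group and generalized wreath product of permutation groups}, St. Petersburg Math. J. \textbf{24} (2013), 431--460; arXiv:1012.5393.

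\bibitem{FK}
Y.-Q.~Feng and I.~Kov\'acs, \emph{Elementary abelian groups of rank 5 are DCI-groups}, J. Combin. Theory Ser. A \textbf{157} (2018), 162--204.

\bibitem{Joseph}
A.~Joseph, \emph{The isomorphism problem for Cayley digraphs on groups of prime-squared order}, Discrete Math. \textbf{141} (1995), 173--183.

\bibitem{KM}
I.~Kov\'acs and M.~Muzychuk, \emph{The group $\Z_p^2\times\Z_q$ is a CI-group}, Comm. Algebra \textbf{37} (2009), 3500--3515.

\bibitem{KMPRS}
I.~Kov\'acs, M.~Muzychuk, P.~P.~P\'alfy, G.~Ryabov, and G.~Somlai, \emph{CI-property of $C_p^2\times C_n$ and $C_p^2\times C_q^2$ for digraphs}, J. Combin. Theory Ser. A \textbf{196} (2023), 105738.

\bibitem{KS}
I.~Kov\'acs and M.~Servatius, \emph{On Cayley digraphs on nonisomorphic 2-groups}, J. Graph Theory \textbf{70} (2012), 435--448.

\bibitem{LM}
K.~H.~Leung and S.~H.~Man, \emph{On Schur rings over cyclic groups, II}, J. Algebra \textbf{183} (1996), 273--285.

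\bibitem{MM}
D.~Maru\v si\v c and J.~Morris, \emph{Normal circulant graphs with noncyclic regular subgroups}, J. Graph Theory \textbf{50} (2005), 13--24.

\bibitem{Morris}
J.~Morris, \emph{Isomorphic Cayley graphs on nonisomorphic groups}, J. Graph Theory \textbf{31} (1999), 345--362.

\bibitem{Muz95}
M.~Muzychuk, \emph{\'Ad\'am's conjecture is true in the square-free case}, J. Combin. Theory Ser. A \textbf{72} (1995), 118--134.

\bibitem{Muz03}
\bysame, \emph{An elementary abelian group of large rank is not a CI-group}, Discrete Math. \textbf{264} (2003), 167--185.

\bibitem{Muz04}
\bysame, \emph{A solution of the isomorphism problem for circulant graphs}, Proc. London Math. Soc. (3) \textbf{88} (2004), 1--41.

\bibitem{Palfy}
P.~P.~P\'alfy, \emph{On the isomorphism problem of Cayley digraphs}, arXiv:2610.33692.

\bibitem{Wielandt}
H.~Wielandt, \emph{Finite permutation groups}, Academic Press, New York, 1964.

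\bibitem{WQYG}
T.~Wu, L.~Qin, Y.~Yu, and X.~Gao, \emph{A Sylow reduction for isomorphisms of Cayley graphs on abelian groups of cube-free order}, arXiv:2611.32366.

\end{thebibliography}
\end{document}
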